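\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DBV}{\mathbf{DBV}}
\newcommand{\BV}{\mathbf{BV}}
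\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title[Homotopy transfer, minimal models and rectification]{Homotopy transfer, minimal models and rectification for commutative $BV_\infty$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of differential operators, for commutative $BV_\infty$ structures to transfer with a contractible space of choices along a morphism of commutative DG algebras with smooth source. It holds for every quasi-isomorphism out of a cofibrant algebra. In that case the semifull contraction required by Bandiera's transfer theorem is not needed, and we obtain minimal models and homotopy inverses. We show that transfer along arbitrary multiplicative contractions fails, and that an ordinary affine algebra admits essentially unique transfer from its resolution if and only if it is smooth. Finally, we construct a functorial rectification: commutative $BV_\infty$ algebras, with the morphisms defined by cumulants, have the same homotopy theory as DG $BV$ algebras with strict morphisms.
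\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{DG $BV$ algebra} is a commutative DG algebra $(A,d)$ with an odd operator $\Delta_1$ of order at most two which kills the unit, squares to zero and anticommutes with $d$. Kravchenko \cite{Krav} relaxed the conditions on the operator while keeping the product strict. A \emph{commutative $BV_\infty$ structure} on $A$ is a square zero series $\Delta=d+t\Delta_1+t^2\Delta_2+\cdots$ in which $\Delta_n$ has order at most $n+1$. Such structures occur in symplectic field theory \cite{CL,CFL}, Poisson geometry \cite{BL} and shifted deformation quantization \cite{Pri}. As in \cite{Ban}, we call them \emph{derived $BV$ structures} in the body of the paper.

Their morphisms were defined by Cieliebak and Latschev \cite{CL} when the source is free, and in general by Park \cite{Park} and Bandiera \cite{Ban}. They are the unital chain maps $f=f_0+tf_1+\cdots$ whose \emph{cumulants} satisfy
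\[ \kappa(f)_m\equiv0\pmod{t^{m-1}},\qquad m\ge2. \]
Wen \cite{Wen} recently proved that, under further hypotheses, quasi-isomorphisms of this kind preserve the associated Frobenius manifolds.

Because the product is strict, the operadic transfer theorem of \cite{GTV} does not stay within this class of algebras. A substitute was found by Bandiera. A \emph{contraction} of $A$ onto $B$ consists of chain maps $\sigma:A\to B$, $\tau:B\to A$ and a homotopy $h$ with $\sigma\tau=\id$, $dh+hd=\tau\sigma-\id$ and $\sigma h=0$, $h\tau=0$, $h^2=0$. Put $K=h(A)=\ker h\cap\ker\sigma$. For DG algebras $A$ and $B$, the contraction is \emph{semifull} (\cite{Real}, \cite[Definition 1.25 and Remark 1.26]{Ban}) when
\begin{enumerate}
\item[(S0)] $\tau$ is a morphism of algebras;
\item[(S1)] $K\cdot\tau(B)\subset K$;
\item[(S2)] $K\cdot K\subset K$.
\end{enumerate}
By \cite[Theorem 2.14]{Ban}, under these conditions the perturbation lemma carries a commutative $BV_\infty$ structure on $A$ to one on $B$, and $\breve\tau=\sum_{n\ge0}(h(\Delta-d))^n\tau$ is a morphism. See \cite{BCSX} for the Poisson analogue and \cite{WY} for an application. The hypothesis is restrictive. It forces $\tau$ to be injective, which already excludes the minimal model of the de Rham algebra of $S^2$.

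In Section \ref{sec:spaces} we replace it by an exact criterion. Suppose that $B$ is \emph{smooth}, meaning that its underlying graded algebra is formally smooth, for instance free. Let $\tau:B\to A$ be any morphism of DG algebras. Theorem \ref{th:back} says that all commutative $BV_\infty$ structures on $A$ transfer along $\tau$, with a contractible space of choices, \emph{if and only if} the map of complexes of differential operators
\[ \Diff_n(B,B)\to\Diff_n(B,A) \]
is a quasi-isomorphism for every order $n\ge2$. Consequently (S2) is superfluous when $B$ is smooth. When $B$ is cofibrant no contraction is needed at all, and $\tau$ may be any quasi-isomorphism (Corollary \ref{cor:transfer}). Theorem \ref{th:forward} gives the corresponding criterion for transfer from a smooth algebra to an arbitrary one.

In Section \ref{sec:homotopy} we show that the transferred structure is unique up to isotopy, and that quasi-isomorphisms between cofibrant algebras have homotopy inverses. It follows that structures on Sullivan minimal models classify cohomologically connected, non-negatively graded commutative $BV_\infty$ algebras up to quasi-isomorphism.

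In Section \ref{sec:sharp} we examine the remaining hypotheses. The perturbation lemma cannot give our results: its formula for $\breve\tau$ works stably only for semifull contractions (Proposition \ref{prop:converse}). Two examples show that no transfer need exist if (S1) is omitted, even for free $B$, or if (S2) is omitted and $B$ is singular. So for singular $B$ Bandiera's theorem, which is then not a special case of ours, needs both conditions. Theorem \ref{th:affine} shows that for ordinary finitely generated algebras essentially unique transfer characterizes smoothness.

In Section \ref{sec:rect} we prove a statement that needs no hypothesis. Every commutative $BV_\infty$ algebra is quasi-isomorphic to a DG $BV$ algebra, by a construction which functorially turns arbitrary morphisms into strict ones. Hence the two categories have equivalent simplicial localizations (Theorem \ref{th:rect}).

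The closest earlier results concern strict morphisms. Campos, Merkulov and Willwacher \cite{CMW} proved that the operad of commutative $BV_\infty$ algebras is quasi-isomorphic to the $BV$ operad. Melani \cite{Mel} compared Poisson bivectors and homotopy Poisson structures on a cofibrant algebra. Pridham \cite{Pri} studied Maurer--Cartan spaces of series of differential operators on cofibrant algebras. Their methods make it natural to expect some structure on a cofibrant model, related to the given one by a strict zigzag. To our knowledge, the exact criteria and the comparison with morphisms defined by cumulants are new. Our obstruction arguments follow a familiar pattern, see \cite{Hin2,CFL,MR}. The adjunction used in Section \ref{sec:rect} is a version of one due to Bashkirov and Voronov \cite{BaVo}.

\section{Cumulants and differential operators}

\subsection{Review of derived $BV$ algebras}

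The ground field $\K$ has characteristic zero. Algebras are $\mathbb Z$-graded, graded commutative and unital, with no boundedness or finiteness assumptions. We write $\pm$ for Koszul signs and $S(V)=\bigoplus_{m\ge0}V^{\odot m}$. The letter $k$ denotes an odd integer, and $t$ a variable of degree $1-k$. Maps between spaces of power series are $\K[[t]]$-linear and are written $f=\sum t^nf_n$.

We use generating functions. A \emph{test element} of a graded space $V$ is a degree zero element of $\mathfrak n\otimes V$, where $\mathfrak n$ is the maximal ideal of a finite dimensional local graded algebra. A symmetric multilinear map $\varphi$ is determined by the values $\varphi(x,\dots,x)$ on test elements.

Let $f:B[[t]]\to A[[t]]$ have degree zero with $f(1)=1$. Let $D:B\to M$ be a linear map to a $B$-module with $D(1)=0$. The \emph{cumulants} $\kappa(f)_m$ and the \emph{Koszul brackets} $\Kos(D)_m$ are the symmetric maps defined by
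\begin{align*}
\kappa_f(x)&:=\log f(e^x)=\sum_{m\ge1}\tfrac1{m!}\kappa(f)_m(x,\dots,x),\\
\Kos_D(x)&:=D(e^x)e^{-x}=\sum_{m\ge1}\tfrac1{m!}\Kos(D)_m(x,\dots,x).
\end{align*}
Equivalently, summing over partitions $\pi$ and non-empty subsets $I$ of $\{1,\dots,m\}$,
\begin{equation}\label{eq:moments}
\begin{aligned}
f(a_1\cdots a_m)&=\sum_\pi\pm\prod_{I\in\pi}\kappa(f)_{|I|}(a_I),\\
D(a_1\cdots a_m)&=\sum_{I}\pm\Kos(D)_{|I|}(a_I)\prod_{j\notin I}a_j.
\end{aligned}
\end{equation}
For $m\ge2$ both $\kappa_m$ and $\Kos_m$ vanish when an argument is $1$. For $a=(a_1,\dots,a_{m-1})$ they satisfy \cite[\S1.2]{Ban}
\begin{equation}\label{eq:rec}
\begin{aligned}
\kappa_m(a,bc)&=\kappa_{m+1}(a,b,c)+\sum_{I\sqcup J=\{1,\dots,m-1\}}\pm\kappa_{|I|+1}(a_I,b)\,\kappa_{|J|+1}(a_J,c),\\
\Kos_m(a,bc)&=\Kos_{m+1}(a,b,c)+\Kos_m(a,b)c\pm\Kos_m(a,c)b.
\end{aligned}
\end{equation}

We denote by $\Diff_n(B,M)$ the graded space of maps $D$ with $D(1)=0$ and $\Kos(D)_m=0$ for all $m>n$. By \eqref{eq:rec} it is enough to require this for $m=n+1$. These are the differential operators of order $\le n$ killing the unit. If $B$ is a DG algebra and $M$ a DG module, they form a complex with differential $\partial D=dD-(-1)^{|D|}Dd$.

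\begin{definition}
A degree zero map $f:B[[t]]\to A[[t]]$ with $f(1)=1$ is \emph{admissible} if $\kappa(f)_m\equiv0\pmod{t^{m-1}}$ for all $m$. It is \emph{admissible modulo $t^n$} if $\kappa(f)_m\equiv0\pmod{t^{\min(m-1,n)}}$ for all $m$.

A \emph{pre-structure} on a DG algebra $(A,d)$ is a degree one operator $\Delta=\sum t^n\Delta_n$ with $\Delta_0=d$ and $\Delta_n\in\Diff_{n+1}(A,A)$. It is a \emph{degree $k$ derived $BV$ structure} if $\Delta^2=0$. If moreover $\Delta_n=0$ for $n\ge2$, then $A$ is a \emph{DG $BV$ algebra}.

A \emph{morphism} of derived $BV$ algebras is an admissible map $f$ commuting with the structures. It is \emph{strict} if $f=f_0$, a \emph{quasi-isomorphism} if the DG algebra morphism $f_0$ is one, and an \emph{isotopy} if $f_0=\id$.
\end{definition}

\begin{remark}\label{rem:cat}
We have $\kappa_{gf}=\kappa_g\circ\kappa_f$, and $f$ is admissible exactly when the formal map $x\mapsto t\kappa_f(x/t)$ has no pole in $t$. Hence admissible maps are closed under composition, and an admissible $f$ with $f_0$ invertible has an admissible inverse. For fixed $k$ we denote by $\DBV$ the category of derived $BV$ algebras, and by $\BV$ the subcategory of DG $BV$ algebras and strict morphisms. We write $\Ho$ for localization at the quasi-isomorphisms.
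\end{remark}

\begin{lemma}\label{lem:lead}
Let $f:B[[t]]\to A[[t]]$ be admissible, let $\delta$ and $\Delta$ be pre-structures on $B$ and $A$, and let $n\ge1$. Regard $A$ as a $B$-module through $f_0$.
\begin{enumerate}
\item[(a)] For $v:B\to A$ of degree $n(k-1)$, the map $f+t^nv$ is admissible modulo $t^{n+1}$ if and only if $v\in\Diff_{n+1}(B,A)$.
\item[(b)] If $f\delta-\Delta f\equiv t^n\beta\pmod{t^{n+1}}$, then $\beta\in\Diff_{n+1}(B,A)$.
\item[(c)] The coefficient of $t^n$ in $\delta^2$ lies in $\Diff_{n+1}(B,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from $\kappa_{f+t^nv}\equiv\kappa_f+t^n\Kos_v\pmod{t^{n+1}}$. For (b), we have
\begin{equation}\label{eq:chain}
\begin{aligned}
\Delta f(e^x)\cdot f(e^x)^{-1}&=\Kos_\Delta(\kappa_f(x)),\\
f\delta(e^x)\cdot f(e^x)^{-1}&=\sum_{j\ge0}\tfrac1{j!}\kappa(f)_{j+1}(\Kos_\delta(x),x,\dots,x).
\end{aligned}
\end{equation}
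The second identity is obtained by differentiating $\kappa_f$ in the direction $\Kos_\delta(x)$. In both right hand sides the part of degree $m$ in $x$ is divisible by $t^{m-1}$. Their difference is congruent to $t^n\Kos_\beta(x)$ modulo $t^{n+1}$, so $\Kos(\beta)_m=0$ for $m>n+1$. Item (c) holds because $\delta^2=\frac12[\delta,\delta]$ and $[\Diff_i,\Diff_j]\subset\Diff_{i+j-1}$.
\end{proof}

\subsection{Smooth and cofibrant algebras}

The first part of the next lemma is essentially \cite[Proposition 2.13]{Ban}.

\begin{lemma}\label{lem:free}
Let $B=S(V)$.
\begin{enumerate}
\item[(a)] Restricting cumulants to $V$ gives a bijection, compatible with reduction modulo $t^n$, between unital degree zero maps $f:B[[t]]\to A[[t]]$ and sequences of degree zero maps $\varphi_m:V^{\odot m}\to A[[t]]$, $m\ge1$. The map $f$ is admissible if and only if $\varphi_m\equiv0\pmod{t^{m-1}}$ for all $m$.
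\item[(b)] A map $D:B\to M$ with $D(1)=0$ lies in $\Diff_n(B,M)$ if and only if $\Kos(D)_m$ vanishes on $V^{\odot m}$ for all $m>n$. Restricting the other brackets gives an isomorphism of graded spaces $\Diff_n(B,M)\cong\bigoplus_{m=1}^n\Hom(V^{\odot m},M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, the restrictions to $V$ can be prescribed freely and they determine the map. It remains to extend the divisibility, respectively vanishing, conditions from generators to monomials of lengths $l_1,\dots,l_m\ge1$. This follows from \eqref{eq:rec} by induction on $\sum(l_i-1)$.
\end{proof}

\begin{definition}
A graded algebra $B$ is \emph{smooth} if every morphism of graded algebras $B\to R/J$ with $J^2=0$ lifts to $R$. A DG algebra is smooth if its underlying graded algebra is.
\end{definition}

Free algebras and their retracts are smooth. So are symmetric algebras of graded projective modules over the coordinate ring of a smooth affine variety. Admissibility is a nonlinear condition, and smoothness allows us to impose it one power of $t$ at a time.

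\begin{proposition}\label{prop:extend}
Let $B$ be smooth and $n\ge1$. If $f:B[[t]]\to A[[t]]$ is admissible modulo $t^n$, there is an admissible $f'$ with $f'\equiv f\pmod{t^n}$.
\end{proposition}

\begin{proof}
If $B=S(V)$, the maps $\varphi_m$ of Lemma \ref{lem:free} vanish modulo $t^n$ for $m>n+1$. We replace these by zero.

In general, choose a surjection $\pi:F\to B$ from a free algebra, with kernel $I$. By the free case there is an admissible $g\equiv f\pi\pmod{t^n}$. In particular $g(I)\subset tA[[t]]$. Apply \eqref{eq:moments} to a product of $2j$ elements of $I$. A block of size $m$ contributes a factor divisible by $t^{\max(1,m-1)}$, and $\max(1,m-1)\ge m/2$. Hence
\[ g(I^{2j})\subset t^jA[[t]]. \]
By smoothness, $\pi$ has a compatible system of multiplicative sections $s_j:B\to F/I^{2j}$. The maps $gs_j:B\to A[[t]]/t^j$ are well defined and compatible. Let $f'$ be their limit. Modulo $t^j$, the cumulants of $f'$ are those of $g$ composed with $s_j$, so $f'$ is admissible. Finally $f'\equiv f\pi s_n=f\pmod{t^n}$.
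\end{proof}

DG algebras form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections \cite{Hin1}. The cofibrant objects are the retracts of the \emph{semifree} ones, namely the algebras $S(V)$ with $V=\bigoplus_{i\ge0}V_i$ and $dV_i\subset S(\bigoplus_{j<i}V_j)$. In particular they are smooth. We call a derived $BV$ algebra \emph{cofibrant} if its underlying DG algebra is.

For $B$ semifree, the map $D\mapsto\Kos(D)_n$ gives the symbol sequence of complexes
\begin{equation}\label{eq:symbol}
0\to\Diff_{n-1}(B,M)\to\Diff_n(B,M)\to\Hom_B(S^n_B\Omega^1_B,M)\to0,
\end{equation}
where $\Omega^1_B=B\otimes V$ is the module of K\"ahler differentials. Indeed $\Kos(D)_n$ is a multiderivation by \eqref{eq:rec}, and exactness follows from Lemma \ref{lem:free}(b).

\begin{lemma}\label{lem:cof}
If $B$ is cofibrant, the functor $\Diff_n(B,-)$ is exact and preserves quasi-isomorphisms.
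\end{lemma}

\begin{proof}
If $B$ is a retract of $B'$, then $\Diff_n(B,M)$ is a natural retract of $\Diff_n(B',M)$. So we may assume that $B$ is semifree. Exactness then follows from Lemma \ref{lem:free}(b). Filter $S^n_B\Omega^1_B=B\otimes V^{\odot n}$ by the sum of the indices $i$ of the $n$ factors. The successive quotients are free on cocycles, so $\Hom_B(S^n_B\Omega^1_B,-)$ preserves quasi-isomorphisms. We conclude by \eqref{eq:symbol} and induction on $n$.
\end{proof}

\section{Homotopy transfer for derived $BV$ algebras}

\subsection{Spaces of transfers}\label{sec:spaces}

We write $\Omega(X)$ for the polynomial differential forms on a simplicial set $X$, and $\triangle^m$ for the standard simplex. If $R$ is a DG algebra and $(A,\Delta)$ is a derived $BV$ algebra, then $R\otimes A$ is a derived $BV$ algebra with structure $d_R+\Delta$. We denote this structure again by $\Delta$.

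\begin{definition}
Let $(A,\Delta)$ be a derived $BV$ algebra and $\tau:B\to A$ a morphism of DG algebras. A \emph{transfer of $\Delta$ along $\tau$} is a derived $BV$ structure $\delta$ on $B$ together with a morphism $f:(B,\delta)\to(A,\Delta)$ such that $f_0=\tau$. An \emph{$R$-family} of transfers is a transfer along $\id_R\otimes\tau$ in which $\delta_i$ and $f_i$ are $R$-linear for $i\ge1$. The \emph{space of transfers} $\cT(\tau,\Delta)$ is the simplicial set whose $m$-simplices are the $\Omega(\triangle^m)$-families.

For a morphism of DG algebras $\sigma:A\to B$, we define transfers and the space $\cT(\Delta,\sigma)$ in the same way, using morphisms $f:(A,\Delta)\to(B,\delta)$ with $f_0=\sigma$.
\end{definition}

We identify an $R$-linear map on $R\otimes B$ with its restriction to $B$. Its cumulants and Koszul brackets are $R$-multilinear, so order and admissibility can be checked on the restriction.

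Fix $\tau:B\to A$ with $B$ smooth, and fix $\Delta$. For $n\ge1$, let $\cT^n(R)$ be the set of $R$-families modulo $t^n$. Its elements are the pairs $(\delta,f)$ modulo $t^n$, with $f_0=\tau$ and $R$-linear higher coefficients, such that
\begin{enumerate}
\item[(i)] $\delta$ is a pre-structure and $f$ is admissible modulo $t^n$;
\item[(ii)] $\delta^2\equiv0$ and $f\delta\equiv\Delta f\pmod{t^n}$.
\end{enumerate}
We also write $\cT^n$ for the simplicial set $m\mapsto\cT^n(\Omega(\triangle^m))$. Then $\cT^1$ is a point and $\cT(\tau,\Delta)=\varprojlim\cT^n$.

For a complex $W$, consider the complex
\begin{gather*}
\cC_n(W)=\Diff_{n+1}(B,W\otimes B)\oplus\Diff_{n+1}(B,W\otimes A)[-1],\\
\partial(u,v)=(\partial u,\tau u-\partial v).
\end{gather*}
The functor $\cC_n$ preserves short exact sequences, since these split as sequences of graded spaces. It also preserves shifts and chain homotopies.

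\begin{lemma}\label{lem:tower}
The map $\cT^{n+1}\to\cT^n$ is a Kan fibration. It is a trivial fibration if $\cC_n(\K)$ is acyclic.
\end{lemma}

\begin{proof}
Let $\xi\in\cT^n(R)$. Call \emph{candidate} a pair $(\delta,f)$ modulo $t^{n+1}$ which reduces to $\xi$, has $R$-linear higher coefficients and satisfies (i) modulo $t^{n+1}$. By Proposition \ref{prop:extend} candidates exist, and each can be represented with $f$ admissible. By Lemma \ref{lem:lead}(a) they form a torsor under the part of $\cC_n(R)$ of degree $1+n(k-1)$, where $(u,v)$ acts by adding $t^n(u,v)$.

Define the \emph{defect} $(\alpha,\beta)$ of a candidate by
\[ \delta^2\equiv t^n\alpha,\qquad f\delta-\Delta f\equiv t^n\beta\pmod{t^{n+1}}. \]
The maps $\alpha$ and $\beta$ are $R$-linear, and $(\alpha,\beta)\in\cC_n(R)$ by Lemma \ref{lem:lead}. The identities
\begin{equation}\label{eq:bianchi}
[\delta,\delta^2]=0,\qquad \Delta(f\delta-\Delta f)+(f\delta-\Delta f)\delta=f\delta^2
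\end{equation}
give $\partial\alpha=0$ and $\partial\beta=\tau\alpha$. Thus the defect is a cocycle. Adding $t^n(u,v)$ to the candidate adds $\partial(u,v)$ to its defect.

Let $R\to R'$ be a surjection with kernel $J$, and suppose that $\cC_n(J)$ is acyclic. We claim that
\[ \cT^{n+1}(R)\to\cT^n(R)\times_{\cT^n(R')}\cT^{n+1}(R') \]
is onto. Let $(\xi,\xi')$ lie in the target. Since $\cC_n(R)\to\cC_n(R')$ is onto, some candidate over $\xi$ maps to $\xi'$. Its defect is a cocycle in $\cC_n(J)$, hence equal to $\partial(u,v)$ with $(u,v)\in\cC_n(J)$. Subtracting $t^n(u,v)$ proves the claim.

Now let $X\subset\triangle^m$ be a horn or the boundary. The functor $\cT^n(-)$ preserves finite limits, so simplicial maps $X\to\cT^n$ are the elements of $\cT^n(\Omega(X))$. The restriction $\Omega(\triangle^m)\to\Omega(X)$ is onto. Its kernel $J$ is contractible for a horn, and homotopy equivalent to $\K[-m]$ for the boundary \cite[\S10]{FHT}. So $\cC_n(J)$ is acyclic in the first case, and homotopy equivalent to $\cC_n(\K)[-m]$ in the second. The lemma follows from the claim.
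\end{proof}

\begin{theorem}\label{th:back}
Let $\tau:B\to A$ be a morphism of DG algebras with $B$ smooth. The following are equivalent:
\begin{enumerate}
\item[(a)] $\tau_*:\Diff_n(B,B)\to\Diff_n(B,A)$ is a quasi-isomorphism for all $n\ge2$;
\item[(b)] for every odd $k$ and every degree $k$ derived $BV$ structure $\Delta$ on $A$, the space $\cT(\tau,\Delta)$ is a contractible Kan complex, and in particular is non-empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) says that $\cC_n(\K)$ is acyclic for all $n\ge1$. By Lemma \ref{lem:tower}, $\cT(\tau,\Delta)$ is then the limit of a tower of trivial fibrations over a point. This gives (b).

Conversely, assume (b) and suppose that some $\cC_n(\K)$ is not acyclic. Take the least such $n\ge1$, and $q$ with $H^q\cC_n(\K)\ne0$. Choose an odd $k$ so large that $m:=1+n(k-1)-q\ge1$. Take $\Delta=d$, and use $(d,\tau)$ as base point. Let $\omega\in\Omega(\triangle^m)$ be a top degree form of integral one. Since $\cC_n(\K\omega)\cong\cC_n(\K)[-m]$, there is a cocycle $c=(u,v)\in\cC_n(\K\omega)$ of degree $1+n(k-1)$ which is not exact.

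As $\omega^2=0$, we have $\kappa_{\tau+t^nv}=\tau+t^n\Kos_v$, and all terms quadratic in $u,v$ vanish in the equations (ii). Hence $(d+t^nu,\tau+t^nv)$ is an $m$-simplex of $\cT(\tau,d)$. Its faces are at the base point. By (b) its class in $\pi_m$ is trivial, and so is its image in $\pi_m\cT^{n+1}$.

By minimality of $n$ and Lemma \ref{lem:tower}, $\cT^n$ is contractible. The class is therefore already trivial in the fibre of $\cT^{n+1}\to\cT^n$. The $j$-simplices of this fibre are the cocycles of degree $1+n(k-1)$ in $\cC_n(\Omega(\triangle^j))$. So there is a cocycle $c'\in\cC_n(\Omega(\triangle^{m+1}))$ with one face equal to $c$ and all other faces zero. By Stokes' theorem the chain map
\[ \Omega(\triangle^{m+1})\to\K\omega,\qquad\eta\mapsto\Big(\int_{\partial\triangle^{m+1}}\eta\Big)\omega \]
is null-homotopic. The induced map on $\cC_n$ sends $c'$ to $\pm c$. Thus $c$ is exact, a contradiction.
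\end{proof}

\begin{corollary}\label{cor:transfer}
Let $(A,\Delta)$ be a derived $BV$ algebra and $\tau:B\to A$ a morphism of DG algebras. Suppose that one of the following holds:
\begin{enumerate}
\item[(1)] $B$ is cofibrant and $\tau$ is a quasi-isomorphism;
\item[(2)] $B$ is smooth and $\tau$ is a homotopy equivalence of DG $B$-modules;
\item[(3)] $B$ is smooth and $\tau$ is part of a contraction satisfying \textup{(S1)}.
\end{enumerate}
Then $B$ carries a derived $BV$ structure $\delta$ for which $\tau$ extends to a quasi-isomorphism $(B,\delta)\to(A,\Delta)$, and the space of such transfers is contractible.
\end{corollary}

\begin{proof}
Condition (a) of Theorem \ref{th:back} holds in case (1) by Lemma \ref{lem:cof}. It holds in case (2) because $\Diff_n(B,-)$ preserves $B$-linear homotopies. In case (3) we have $A=\tau(B)\oplus K\oplus dK$. For $a\in K$ and $x\in B$ we have $da\cdot\tau x=d(a\cdot\tau x)\pm a\cdot\tau dx$. Thus $\ker\sigma=K\oplus dK$ is a submodule, and $h(da\cdot\tau x)=-a\cdot\tau x=h(da)\cdot\tau x$. Moreover $h$ vanishes on the graded submodule $\tau(B)\oplus K$. So $\sigma$ and $h$ are $B$-linear, and we are in case (2).
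\end{proof}

In the opposite direction, the algebra receiving the structure may be arbitrary.

\begin{theorem}\label{th:forward}
Let $\sigma:A\to B$ be a morphism of DG algebras with $A$ smooth. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma^*:\Diff_n(B,B)\to\Diff_n(A,B)$ is a quasi-isomorphism for all $n\ge2$;
\item[(b)] for every odd $k$ and every degree $k$ derived $BV$ structure $\Delta$ on $A$, the space $\cT(\Delta,\sigma)$ is a contractible Kan complex.
\end{enumerate}
\end{theorem}

\begin{proof}
We now put
\begin{gather*}
\cC_n(W)=\Diff_{n+1}(B,W\otimes B)\oplus\Diff_{n+1}(A,W\otimes B)[-1],\\
\partial(u,v)=(\partial u,-u\sigma-\partial v).
\end{gather*}
Candidates exist by Proposition \ref{prop:extend}, applied to $A$. The defect $(\alpha,\beta)$ consists of the coefficients of $t^n$ in $\delta^2$ and in $f\Delta-\delta f$. It is a cocycle because $[\delta,\delta^2]=0$ and
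\[ \delta(f\Delta-\delta f)+(f\Delta-\delta f)\Delta=-\delta^2f. \]
Adding $t^n(u,v)$ to a candidate adds $\partial(u,v)$ to its defect. With these changes, the proofs of Lemma \ref{lem:tower} and Theorem \ref{th:back} apply word for word.
\end{proof}

\begin{remark}
Let $B$ be any DG algebra and $\sigma:P\to B$ a cofibrant resolution. If a derived $BV$ algebra $A$ is connected to $B$ by a zigzag of quasi-isomorphisms of DG algebras, there is a quasi-isomorphism $P\to A$, and the structure transfers to $P$. Theorem \ref{th:forward} then says exactly when all such structures descend to $B$ in an essentially unique way.
\end{remark}

\subsection{Homotopy inverses and minimal models}\label{sec:homotopy}

Put $A^I=\Omega(\triangle^1)\otimes A$. The evaluations $\alpha\mapsto\alpha(0)$ and $\alpha\mapsto\alpha(1)$ are strict quasi-isomorphisms $A^I\to A$.

\begin{definition}
A \emph{homotopy} between two morphisms $C\to A$ is a morphism $C\to A^I$ having them as its evaluations. We write $\sim$ for the equivalence relation generated by homotopies, and $[C,A]$ for the set of classes.
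\end{definition}

A morphism $A\to A'$ induces a morphism $A^I\to (A')^I$, so $\sim$ is compatible with composition. Homotopies of such morphisms are also considered in \cite{Park}.

All the lifting problems we need have the following form. Let $C,X,Y$ be derived $BV$ algebras and let $p,q:C\times X\to Y$ be morphisms. For a map $g$ from $C$ to $X$, write $\bar g=(\id,g)$. We look for a morphism $g$ with $p\bar g=q\bar g$. Define a chain map
\[ \ell:X\to Y,\qquad\ell(x)=(p_0-q_0)(0,x). \]
Suppose that $\gamma:C\to X$ is a morphism of DG algebras with $p_0\bar\gamma=q_0\bar\gamma$. Then $X$ and $Y$ are $C$-modules through $\gamma$ and $p_0\bar\gamma$, and $\ell$ is $C$-linear.

\begin{lemma}\label{lem:lift}
In the above situation:
\begin{enumerate}
\item[(a)] Suppose that $C$ is smooth, that $\gamma$ is given, and that $\ell_*:\Diff_n(C,X)\to\Diff_n(C,Y)$ is a surjective quasi-isomorphism for all $n\ge2$. Then there is a morphism $g:C\to X$ with $g_0=\gamma$ and $p\bar g=q\bar g$.
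\item[(b)] If $C$ is cofibrant and $\ell$ is a surjective quasi-isomorphism, then $\gamma$ exists, and \textup{(a)} applies to every choice of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start from $g=\gamma$. Suppose inductively that $g$ is admissible and that, for some $n\ge1$,
\[ \Delta g-g\Delta\equiv t^n\beta,\qquad p\bar g-q\bar g\equiv t^n\theta\pmod{t^{n+1}}. \]
By Lemma \ref{lem:lead}, $\beta\in\Diff_{n+1}(C,X)$ and $\theta\in\Diff_{n+1}(C,Y)$. As in \eqref{eq:bianchi} we have $\partial\beta=0$. Since $p-q$ commutes with $\Delta$, we have $\partial\theta=\ell\beta$.

Lift $\theta$ to $v'\in\Diff_{n+1}(C,X)$. Then $\beta-\partial v'$ is a cocycle in the acyclic complex $\ker\ell_*$. Correcting $v'$, we find $v$ with $\partial v=\beta$ and $\ell v=\theta$. By Lemma \ref{lem:lead}(a) and Proposition \ref{prop:extend}, there is an admissible map congruent to $g-t^nv$ modulo $t^{n+1}$. It satisfies both equations modulo $t^{n+1}$. The process converges $t$-adically.

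(b) The equalizer of $p_0$ and $q_0$ is a DG subalgebra of $C\times X$. Its projection to $C$ is onto, with acyclic kernel $\ker\ell$. It therefore has a section $\bar\gamma$. The last assertion is Lemma \ref{lem:cof}.
\end{proof}

Given morphisms $f:A'\to A$ and $u:C\to A$, we shall use the data
\begin{equation}\label{eq:data}
\begin{gathered}
X=A'\times A^I,\qquad Y=A\times A,\\
p(c,a',\alpha)=(\alpha(0),\alpha(1)),\qquad q(c,a',\alpha)=(fa',uc).
\end{gathered}
\end{equation}
A solution is a morphism $g:C\to A'$ together with a homotopy from $fg$ to $u$. Here $\ell(a',\alpha)=(\alpha(0)-f_0a',\alpha(1))$. This map is onto, and on constant paths it is $(a',a)\mapsto(a-f_0a',a)$.

\begin{proposition}
Under the equivalent conditions of Theorem \ref{th:back}, any two transfers $(\delta,f)$ and $(\delta',f')$ of $\Delta$ are related by an isotopy $g:(B,\delta')\to(B,\delta)$ with $fg\sim f'$.
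\end{proposition}

\begin{proof}
Use \eqref{eq:data} with $u=f'$, and with $\gamma$ given by the identity and the constant homotopy at $\tau$. The map $\ell$ has a section as a map of graded $B$-modules, so $\ell_*$ is onto. The inclusion $A\to A^I$ is a homotopy equivalence of $B$-modules. On constant paths $\ell_*$ is $(D',D)\mapsto(D-\tau D',D)$, which is a quasi-isomorphism. Lemma \ref{lem:lift}(a) applies.
\end{proof}

\begin{lemma}\label{lem:res}
Every derived $BV$ algebra $A$ receives a strict surjective quasi-isomorphism from a cofibrant one.
\end{lemma}

\begin{proof}
Choose a surjective quasi-isomorphism of DG algebras $r:P\to A$ with $P$ cofibrant. Suppose that $\delta$ is a pre-structure on $P$ with $\delta^2\equiv t^n\alpha$ and $r\delta-\Delta r\equiv t^n\beta$ modulo $t^{n+1}$. We start from $\delta=d$ and $n=1$. By \eqref{eq:bianchi}, $\partial\alpha=0$ and $\partial\beta=r\alpha$. By Lemma \ref{lem:cof}, $r_*$ is a surjective quasi-isomorphism on $\Diff_{n+1}(P,-)$. Hence some $u\in\Diff_{n+1}(P,P)$ satisfies $\partial u=\alpha$ and $ru=\beta$. Replace $\delta$ by $\delta-t^nu$ and iterate.
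\end{proof}

\begin{theorem}\label{th:whitehead}
A quasi-isomorphism between cofibrant derived $BV$ algebras has a homotopy inverse. If $C$ is cofibrant and $A$ is arbitrary, then
\[ [C,A]\cong\Hom_{\Ho(\DBV)}(C,A). \]
\end{theorem}

\begin{proof}
Let $C$ be cofibrant and $f:A'\to A$ a quasi-isomorphism. By Lemma \ref{lem:lift}(b) applied to \eqref{eq:data}, the map $f_*:[C,A']\to[C,A]$ is onto. If $A$ and $A'$ are cofibrant, $f$ thus has a right homotopy inverse. The latter is a quasi-isomorphism, so it has a right homotopy inverse too. This proves the first claim.

We next show that $f_*$ is always bijective. Let $r:X\to Y$ be a strict surjective quasi-isomorphism. Any morphism $u:C\to Y$ lifts to $X$, by Lemma \ref{lem:lift}(b) with $p(c,x)=rx$ and $q(c,x)=uc$. The map
\[ X^I\to Y^I\times_{Y\times Y}(X\times X) \]
is again a strict surjective quasi-isomorphism, so homotopies lift with prescribed ends. Hence $r_*$ is bijective. For general $f$, choose $r':P'\to A'$ and $r:P\to A$ as in Lemma \ref{lem:res}, and lift $fr'$ to $\tilde f:P'\to P$. By the first claim $\tilde f_*$ is bijective, and therefore so is $f_*$.

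It follows that $[C,-]$ descends to $\Ho(\DBV)$. Homotopic morphisms become equal there, because the two evaluations are left inverse to the quasi-isomorphism $A\to A^I$. We get a natural map $[C,A]\to\Hom_{\Ho(\DBV)}(C,A)$, and $\phi\mapsto\phi_*[\id_C]$ is its inverse.
\end{proof}

A non-negatively graded DG algebra with $H^0=\K$ has a Sullivan minimal model, which is semifree. A quasi-isomorphism between minimal Sullivan algebras is an isomorphism \cite[\S14]{FHT}.

\begin{corollary}\label{cor:minimal}
Let $A$ be a non-negatively graded derived $BV$ algebra with $H^0(A,d)=\K$. Its Sullivan minimal model $M\to A$ extends to a quasi-isomorphism $(M,\delta)\to(A,\Delta)$. Two such algebras are isomorphic in $\Ho(\DBV)$ if and only if their models $(M,\delta)$ are isomorphic in $\DBV$.
\end{corollary}

\begin{proof}
Existence is Corollary \ref{cor:transfer}(1). By Theorem \ref{th:whitehead}, an isomorphism in $\Ho(\DBV)$ between two models is represented by a quasi-isomorphism $g$. Then $g_0$ is invertible, hence so is $g$ by Remark \ref{rem:cat}.
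\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:sharp}

We begin with a converse to \cite[Theorem 2.14]{Ban}.

\begin{proposition}\label{prop:converse}
Fix $k$, and let $(\sigma,\tau,h)$ be a contraction of a DG algebra $A$ onto a DG algebra $B$. It is semifull if and only if the following holds. For every finitely generated free algebra $C$ with zero differential, and every derived $BV$ structure $\Delta$ on $A\otimes C$, the map
\[ \breve\tau=\sum_{n\ge0}(h(\Delta-d))^n\tau:(B\otimes C)[[t]]\to(A\otimes C)[[t]] \]
is admissible.
\end{proposition}

\begin{proof}
Conditions (S0)--(S2) survive tensoring with $C$, so one implication is \cite[Theorem 2.14]{Ban}. For the other, the choice $\Delta=d$ gives (S0).

Let $a,b\in K$ be homogeneous, so that $hda=-a$ and $hdb=-b$. Let $C$ be free on $c_1,\dots,c_4$, with $|c_1c_2|=|a|+1-k$ and $|c_3c_4|=|b|+1-k$. Put
\[ \Delta=d+t\big(da\,\partial_{c_2}\partial_{c_1}+db\,\partial_{c_4}\partial_{c_3}\big). \]
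The coefficient of $t$ anticommutes with $d$. It squares to zero, being an odd element of a graded commutative algebra of operators. So $\Delta$ is a derived $BV$ structure.

Let $g$ be $\breve\tau$ followed by the substitution $c_i\mapsto0$. It is admissible, and it kills monomials of odd length in the $c_i$ with coefficients in $B$. For $x\in B$ we have $g(x)=\tau x$ and $g(c_1c_2x)=th(da\cdot\tau x)$. Moreover $g(c_1c_2)=-ta$ and $g(c_3c_4)=-tb$, the other $g(c_ic_j)$ with $i<j$ vanish, and $g(c_1c_2c_3c_4)\in t^2K$. Hence
\[ \kappa(g)_3(c_1,c_2,x)=t\big(h(da\cdot\tau x)+a\cdot\tau x\big),\qquad\kappa(g)_4(c_1,\dots,c_4)\in t^2(K-ab). \]
These vanish modulo $t^2$ and $t^3$ respectively. So $a\cdot\tau x\in K$ and $ab\in K$.
\end{proof}

In the next two examples $k$ is any odd integer, $A$ is a DG $BV$ algebra, and both $\sigma$ and $\tau$ are morphisms of DG algebras. Nevertheless no transfer along $\tau$ exists.

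\begin{example}[$B$ is free and only (S1) fails]
Let $A$ be free on $x,a,y$, of degrees $0,1,k$. Put $dx=ax$, $da=0$, $dy=ay$ and $\Delta=d+ty\partial_x$. Let $B$ be the subalgebra generated by $x$ and $a$, and let $\sigma$ set $y=0$. Define $h(ax^jy)=-x^jy/(j+1)$, and $h=0$ on the other monomials. This is a contraction with $K=y\K[x]$, so $K\cdot K=0$.

Suppose that $(\delta,f)$ is a transfer. Then $y\partial_x\tau+df_1=f_1d+\tau\delta_1$. Let $\lambda:A\to\K[x]$ be the coefficient of $y$ in the $\K[x]$-basis $1,a,y,ay$. It kills $B$ and $aA\supset dA$. Evaluating the equation on $x$ and $x^2$ gives $\lambda f_1(ax)=1$ and $\lambda f_1(ax^2)=x$. By Lemma \ref{lem:lead}(a), $f_1$ has order $\le2$. Hence
\[ 0=\lambda\Kos(f_1)_3(a,x,x)=x-2x+x^2\lambda f_1(a), \]
which is impossible in $\K[x]$.
\end{example}

\begin{example}[only (S2) fails]
Let $A$ have basis $1,x,x^2,z,dz,u,du$, with $|x|=0$, $|z|=k-1$ and $|u|=2k-3$. The differential is as the notation indicates, and $dx=0$. The only non-zero products of basis elements other than $1$ are
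\[ x\cdot x=x^2,\qquad z\cdot z=du. \]
Let $\Delta_1(x^2)=dz$, and let $\Delta_1$ vanish on the other basis elements. The augmentation ideal has cube zero and is annihilated by $dz$. So $\Delta_1$ has order $\le2$, and $A$ is a DG $BV$ algebra. It contracts onto $B=\K[x]/(x^3)$ with $h(dz)=-z$ and $h(du)=-u$. Here $K$ is spanned by $z$ and $u$, and (S1) holds.

Suppose that $(\delta,f)$ is a transfer. Then $\delta=0$ by parity, so $df_1(x^2)=-dz$. Let $g$ be $f$ followed by the algebra morphism $A\to A/xA$. Both $v=g(x)$ and $w=g(x^2)$ are divisible by $t$. The coefficient of $t$ in $w$ is $w_1=-z+\mu+\nu\,du$ for some $\mu,\nu\in\K$. Since $x^3=0$,
\[ \kappa(g)_4(x,x,x,x)=-3w^2+12wv^2-6v^4\equiv-3t^2w_1^2\pmod{t^3}. \]
Admissibility requires $w_1^2=0$. This forces $\mu=0$, and then $w_1^2=du\ne0$, a contradiction.

Here $\tau$ is a homotopy equivalence of $B$-modules. So smoothness cannot be omitted from Theorem \ref{th:back}.
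\end{example}

Finally we determine when the criterion of Theorem \ref{th:forward} holds for an ordinary algebra. Let $B$ be a finitely generated algebra concentrated in degree zero. Choose a quasi-isomorphism $\sigma:P\to B$, where $P$ is semifree on generators of degrees $\le0$, with finitely many in each degree. Then $L=B\otimes_P\Omega^1_P$ is the cotangent complex of $B$.

\begin{theorem}\label{th:affine}
The morphism $\sigma:P\to B$ satisfies the equivalent conditions of Theorem \ref{th:forward} if and only if $B$ is smooth.
\end{theorem}

\begin{proof}
The complex $\Diff_n(P,B)$ lies in degrees $\ge0$, and its $H^0$ is $\Diff_n(B,B)$. So condition (a) reads
\begin{equation}\label{eq:vanish}
H^i\Diff_n(P,B)=0\qquad\text{for all }i>0,\ n\ge2.
\end{equation}
The last term of \eqref{eq:symbol} is here $\Hom_B(S^n_BL,B)$. If $B$ is smooth, $L$ is homotopy equivalent to the projective module $\Omega^1_B$. Symmetric powers preserve homotopy equivalences in characteristic zero, so \eqref{eq:vanish} follows by induction on $n$.

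Conversely, assume \eqref{eq:vanish}, and suppose that $\cO=B_\m$ is not regular for some maximal ideal $\m$. Let $\F=B/\m$ and let $E$ be the injective hull of $\F$. We have
\[ e:=\dim_\F(\F\otimes_B\Omega^1_B)=\dim_\F\m/\m^2>\dim\cO. \]
Let $J^n=(B\otimes B)/I^{n+1}$, where $I$ is the diagonal ideal and $B$ acts on the left factor. The symbol of a differential operator is induced by the natural map $S^n_B\Omega^1_B\to I^n/I^{n+1}\subset J^n$.

Let $n\ge3$. By \eqref{eq:vanish} and the long exact sequence of \eqref{eq:symbol}, the complex $\Hom_B(S^n_BL,B)$ has cohomology only in degree zero, and $\Hom_B(J^n,B)\to\Hom_B(S^n_B\Omega^1_B,B)$ is onto. Apply the exact functor $\Hom_B(-,E)$, and recall that $\Hom_B(\Hom_B(N,B),E)=N\otimes_BE$ for finitely generated $N$. We obtain, for $n\ge3$:
\begin{enumerate}
\item[(1)] $S^n_BL\otimes_BE$ has cohomology only in degree zero;
\item[(2)] $S^n_B\Omega^1_B\otimes_BE\to J^n\otimes_BE$ is injective.
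\end{enumerate}

Let $M$ be a minimal complex of finite free $\cO$-modules homotopy equivalent to $L_\m$. Then $M^0$ has rank $e$. Put
\[ T=S_\cO(M^0)=\cO[y_1,\dots,y_e],\qquad X=S_\cO(M)\otimes_TT_{\m T}. \]
We claim that $X\otimes_\cO E$ is acyclic. Its cohomology is that of $S_\cO(M)\otimes_\cO E$, localized at the prime $\m T$. By (1), the cohomology in negative degrees lies in symmetric weights $\le2$. It is killed by $y_1^3$, so it vanishes after localization.

The cohomology in degree zero is $S_B(\Omega^1_B)\otimes_BE$. It is generated over $T$ by the elements $1\otimes\epsilon$ with $\epsilon\in E$. Fix $\epsilon$. The module $E'=\cO\epsilon$ has finite length. Let $T_n\subset T$ be the polynomials homogeneous of degree $n$, and consider
\[ \phi_n:T_n\to J^n\otimes_BE',\qquad F\mapsto F\otimes\epsilon. \]
Its image lies in the kernel of the surjection $J^n\otimes_BE'\to J^{n-1}\otimes_BE'$. Suppose that $\ker\phi_n\subset\m T_n$ for all $n\ge3$. Then, for all $N$,
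\[ \sum_{n=3}^N\binom{n+e-1}{e-1}\le\operatorname{length}(J^N\otimes_BE')\le\operatorname{length}(E')\cdot\dim_\F(J^N\otimes_B\F). \]
The left hand side grows like $N^e/e!$. The last factor on the right is the Hilbert--Samuel function of $\F\otimes B$ at the point defined by $\m$, so it is $O(N^{\dim\cO})$. This is impossible. Hence for some $n\ge3$ there is $F\in\ker\phi_n$ outside $\m T$. By (2), $F$ kills $1\otimes\epsilon$. This proves the claim.

Now $X$ is a bounded above complex of flat $\cO$-modules. The claim therefore gives
\[ (\F\otimes_\cO X)\otimes^{\mathbb L}_\cO E\simeq\F\otimes^{\mathbb L}_\cO(X\otimes_\cO E)\simeq0. \]
By minimality, $H^0(\F\otimes_\cO X)=\F(y_1,\dots,y_e)\ne0$. So the complex of vector spaces $\F\otimes_\cO X$ has $\F$ as a direct summand, and $\F\otimes^{\mathbb L}_\cO E\simeq0$. But $\operatorname{Tor}^\cO_i(\F,E)$ is the Matlis dual of $\operatorname{Ext}^i_\cO(\F,\cO)$, which is non-zero for $i=\operatorname{depth}\cO$. This is a contradiction.
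\end{proof}

\begin{remark}
For singular $B$ the theorem produces a space of transfers which is not contractible. We do not know whether, for every singular $B$, some space of transfers is empty.
\end{remark}

\section{Rectification of derived $BV$ algebras}\label{sec:rect}

\subsection{Chevalley--Eilenberg algebras}

We first rectify a class of free algebras.

\begin{definition}
An object of the category $\bL$ is a graded space $V$ with a $\K[[t]]$-linear $L_\infty[1]$ structure $(q_m)_{m\ge1}$ on $V[[t]]$ such that $q_m\equiv0\pmod{t^{m-1}}$. A morphism is a $\K[[t]]$-linear $L_\infty[1]$ morphism $(\varphi_m)_{m\ge1}$ with $\varphi_m\equiv0\pmod{t^{m-1}}$.

A morphism is a \emph{quasi-isomorphism} if $\varphi_1|_{t=0}$ is one. It is \emph{strict} if $\varphi_1$ does not depend on $t$ and $\varphi_m=0$ for $m\ge2$. An object is \emph{strict} if $q_1=d+tD$ and $q_2=tb$, with $d,D,b$ independent of $t$, and $q_m=0$ for $m\ge3$.
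\end{definition}

Koszul brackets and cumulants define a functor $\Kos:\DBV\to\bL$, see \cite[\S1.2]{Ban}. It sends DG $BV$ algebras to strict objects and strict morphisms to strict morphisms.

Conversely, let $V\in\bL$. The coderivation $\delta$ of $S(V)[[t]]$ with Taylor coefficients $q_m$ satisfies $\Kos(\delta)_m|_{V^{\odot m}}=q_m$, by \eqref{eq:moments}. By Lemma \ref{lem:free}(b) it is a derived $BV$ structure. The underlying DG algebra is free on the complex $(V,q_1|_{t=0})$. If $V$ is strict, then $S(V)$ is a DG $BV$ algebra. This construction appears in \cite{BL,BaVo}, and the next lemma is a $\K[[t]]$-linear form of the adjunction in \cite{BaVo}.

\begin{lemma}\label{lem:adj}
Restricting cumulants to $V$ gives a bijection
\[ \Hom_\DBV(S(V),A)\cong\Hom_\bL(V,\Kos A) \]
under which strict morphisms correspond to strict morphisms. It makes $S$ a left adjoint of $\Kos$. The functor $S$ preserves strict morphisms and quasi-isomorphisms.
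\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}(a), admissible maps $f$ correspond to sequences $\varphi_m$ with the required divisibility. Evaluate \eqref{eq:chain} on test elements $x$ of $V$. It shows that $f\delta=\Delta f$ is the $L_\infty[1]$ morphism equation for $\varphi$. The map $f$ is multiplicative and independent of $t$ exactly when $\varphi$ is strict. The bijection is natural in $A$ by Remark \ref{rem:cat}, so it defines a left adjoint.

The unit is the inclusion $V\subset S(V)$, and the counit is the multiplication $S(A)\to A$. Both are strict. The cumulants of $S(\varphi)$ on generators are the $\varphi_m$, so $S(\varphi)$ is strict if $\varphi$ is. In general $S(\varphi)_0$ is the algebra morphism induced by $\varphi_1|_{t=0}$. In characteristic zero it is a quasi-isomorphism if $\varphi_1|_{t=0}$ is.
\end{proof}

We shall use the following classical fact \cite[\S11.4]{LV}. Let $C$ be the reduced symmetric coalgebra of an $L_\infty[1]$ algebra $V$, with its codifferential. Then the inclusion of $V[-1]$ in the cobar DG Lie algebra of $C$ is a quasi-isomorphism.

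\begin{proposition}\label{prop:envelope}
For every $V\in\bL$ there are a DG $BV$ algebra $U(V)$ and a quasi-isomorphism $\eta:S(V)\to U(V)$ with the following property. Every morphism from $S(V)$ to a DG $BV$ algebra is of the form $\phi\eta$ for a unique strict morphism $\phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adj}, it suffices to find a quasi-isomorphism $V\to W$ to a strict object of $\bL$ with the analogous universal property. We then put $U(V)=S(W)$.

Let $\tilde V=t^{-1}V$, an even shift of $V$. After inverting $t$, the divisibility conditions in $\bL$ say precisely that the operations preserve $\tilde V[[t]]$. In this way $\bL$ becomes the category of all $\K[[t]]$-linear $L_\infty[1]$ algebras of the form $\tilde V[[t]]$. A strict object $W$ corresponds to a DG Lie algebra $(\g,d)$, where $\g=\tilde W[-1]$, with a degree $k$ derivation $D$ such that $D^2=[d,D]=0$.

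Let $C=\bigoplus_{m\ge1}\tilde V^{\odot m}$, with codifferential $Q=\sum t^jQ_j$. A morphism $V\to W$ is a degree one element $\psi=\sum t^j\psi_j$ of the convolution Lie algebra $\Hom(C,\g)[[t]]$ satisfying
\begin{equation}\label{eq:MC}
(d+tD)\psi+\psi Q+\tfrac12[\psi,\psi]=0.
\end{equation}

We construct the universal solution. Let $\g$ be the free graded Lie algebra on shifted copies $\psi_j(C)$ and $D\psi_j(C)$ of $C$, for $j\ge0$. Let $D$ be the square zero derivation indicated by the notation. Let $d$ be the derivation defined on $\psi_j(C)$ by \eqref{eq:MC}, and on $D\psi_j(C)$ by $dD=-Dd$. Then $[d,D]=0$.

The operator $\nabla\chi=(d+tD)\chi-(-1)^{|\chi|}\chi Q$ is a derivation of the convolution Lie algebra, and $\nabla\psi=-\frac12[\psi,\psi]$. Therefore
\[ d^2\psi=\nabla^2\psi=\tfrac12[[\psi,\psi],\psi]=0. \]
Since $d^2$ is a derivation commuting with $D$, it vanishes. So $\g$ defines a strict object $W$, and $\psi$ has the required universal property by construction.

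It remains to show that $\psi_0:\tilde V[-1]\to\g$ is a quasi-isomorphism. The Lie subalgebra $\g_0$ generated by $\psi_0(C)$ is the cobar construction of $(C,Q_0)$. So $\tilde V[-1]\to\g_0$ is a quasi-isomorphism.

For $j\ge1$, equation \eqref{eq:MC} shows that $d\psi_j(c)+D\psi_{j-1}(c)$ lies in the Lie subalgebra generated by the spaces $\psi_i(C)$. Hence $\g$ is also freely generated by $\psi_0(C)\oplus Z\oplus dZ$, where $Z=\bigoplus_{j\ge1}\psi_j(C)$. Let $s$ be the derivation which vanishes on $\g_0$ and on $Z$, and sends $dz$ to $z$ for $z\in Z$. Then $[d,s]$ multiplies a Lie monomial by its number of letters in $Z\oplus dZ$. Thus $\g_0\to\g$ is a quasi-isomorphism.
\end{proof}

By the universal property, every morphism $\phi:S(V)\to S(V')$ in $\DBV$ determines a unique strict morphism $U(\phi)$ with $U(\phi)\eta=\eta\phi$. This assignment respects composition.

\subsection{The rectification theorem}

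We now resolve an arbitrary algebra by algebras of the form $S(V)$. The resolution must be functorial for non-strict morphisms, so Lemma \ref{lem:res} does not suffice.

For a simplicial graded space $X$, let $NX=\bigoplus_pN_pX[p]$ be its normalized chains, with simplicial boundary $\partial_N$. The shuffle map $\mathrm{sh}:NX\otimes NY\to N(X\otimes Y)$ is natural, associative, unital and symmetric, and commutes with $\partial_N$. So $NX$ is an algebra if $X$ is a simplicial algebra, and $\partial_N$ is then a derivation. We apply $N$ to power series of maps coefficient by coefficient.

\begin{lemma}\label{lem:N}
Let $X$ be a simplicial derived $BV$ algebra whose faces and degeneracies are strict. Then $\partial_N+N(\Delta)$ is a derived $BV$ structure on $NX$. It is a DG $BV$ structure if all the $X_p$ are DG $BV$ algebras. If $f:X\to Y$ is a simplicial morphism in $\DBV$ between two such objects, then $Nf$ is a morphism. It is a quasi-isomorphism if $f$ is one in each simplicial degree.
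\end{lemma}

\begin{proof}
Koszul brackets and cumulants are universal linear combinations of composites of products, permutations and tensor products of the given maps. The properties of the shuffle map therefore give
\[ \Kos(N\Delta)_m=N(\Kos(\Delta)_m)\circ\mathrm{sh},\qquad\kappa(Nf)_m=N(\kappa(f)_m)\circ\mathrm{sh}. \]
So the conditions on orders and cumulants pass to $NX$. With the Koszul sign rule, $\partial_N$ anticommutes with $N\Delta$ and commutes with $Nf$. This proves all but the last claim, which follows by filtering by simplicial degree.
\end{proof}

Consider the comonad $G=S\Kos$ on $\DBV$. For $A\in\DBV$, its standard resolution $G_pA=G^{p+1}A$ is a simplicial object augmented over $A$. By Lemma \ref{lem:adj} its faces, degeneracies and augmentation are strict. Each $G_pA$ is of the form $S(V)$. Applying $U$, we get a simplicial DG $BV$ algebra $U_\bullet A$ and a simplicial morphism $\eta:G_\bullet A\to U_\bullet A$. Put
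\[ \cQ A=N(G_\bullet A),\qquad\cR A=N(U_\bullet A). \]
By Lemma \ref{lem:N} these are functors $\cQ:\DBV\to\DBV$ and $\cR:\DBV\to\BV$.

\begin{theorem}\label{th:rect}
For every odd $k$ and every degree $k$ derived $BV$ algebra $A$, there are quasi-isomorphisms
\[ A\xleftarrow{\ \varepsilon\ }\cQ A\xrightarrow{\ N\eta\ }\cR A, \]
natural for all morphisms in $\DBV$. For $A\in\BV$ there is also a strict quasi-isomorphism $\cR A\to A$, natural for strict morphisms. Consequently the inclusion $\BV\subset\DBV$ induces an equivalence $\Ho(\BV)\simeq\Ho(\DBV)$, and an equivalence of Dwyer--Kan simplicial localizations.
\end{theorem}

\begin{proof}
The map $\varepsilon$ is induced by the augmentation. Modulo $t$, the object $G_\bullet A$ is the standard resolution of the DG algebra $A$ by free algebras. As an augmented simplicial complex it has an extra degeneracy, given by the inclusion of the generators. So $\varepsilon$ is a quasi-isomorphism. The map $N\eta$ is one by Proposition \ref{prop:envelope} and Lemma \ref{lem:N}. Both are natural by construction. In particular $\cR$ preserves quasi-isomorphisms.

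Let $A\in\BV$. By Proposition \ref{prop:envelope}, each augmentation $G_pA\to A$ factors through a unique strict morphism $U_pA\to A$. By uniqueness, these form an augmentation of $U_\bullet A$ which is natural for strict morphisms. The induced strict morphism $\rho:\cR A\to A$ satisfies $\rho\circ N\eta=\varepsilon$. So it is a quasi-isomorphism.

Thus both composites of $\cR$ and the inclusion are connected to the identity by natural quasi-isomorphisms. This gives the equivalence of homotopy categories, and by \cite[\S3]{DK} that of simplicial localizations.
\end{proof}

In particular, two DG $BV$ algebras related by a quasi-isomorphism in the sense of \cite{Park,Ban,Wen} are related by a zigzag of strict quasi-isomorphisms of DG $BV$ algebras. Likewise, the minimal model of Corollary \ref{cor:minimal} is a complete invariant for such zigzags.

We end with a $BV$ analogue, on connected components, of Melani's theorem \cite{Mel}. Let $B$ be a cofibrant DG algebra. A \emph{marking} of a DG $BV$ algebra $A$ is an isomorphism $B\to A$ in the homotopy category of DG algebras. Two marked algebras are \emph{equivalent} if there is an isomorphism between them in $\Ho(\BV)$ which respects the markings.

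\begin{corollary}
Equivalence classes of marked DG $BV$ algebras are in bijection with isotopy classes of derived $BV$ structures on $B$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:rect} we may replace $\BV$ by $\DBV$. Send $\delta$ to $(B,\delta)$, marked by the identity. Since $B$ is cofibrant, every marking is represented by a quasi-isomorphism $\tau:B\to A$. So the map is onto by Corollary \ref{cor:transfer}(1).

Suppose that $(B,\delta)$ and $(B,\delta')$ are equivalent. By Theorem \ref{th:whitehead}, the equivalence is represented by a morphism $g$. There is a homotopy of DG algebra morphisms $\gamma:B\to B^I$ from $g_0$ to the identity. Apply Lemma \ref{lem:lift}(b) to this $\gamma$, with $C=(B,\delta)$, $Y=(B,\delta')$, $X=Y^I$, $p(c,\alpha)=\alpha(0)$ and $q(c,\alpha)=gc$. We obtain a homotopy from $g$ to an isotopy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} R. Bandiera, \emph{Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras}, arXiv:2012.14812.

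\bibitem{BCSX} R. Bandiera, Z. Chen, M. Sti\'enon, P. Xu, \emph{Shifted derived Poisson manifolds associated with Lie pairs}, arXiv:1712.00665.

\bibitem{BaVo} D. Bashkirov, A. A. Voronov, \emph{The BV formalism for $L_\infty$-algebras}, arXiv:1410.6432.

\bibitem{BL} C. Braun, A. Lazarev, \emph{Homotopy BV algebras in Poisson geometry}, arXiv:1304.6373.

\bibitem{CMW} R. Campos, S. Merkulov, T. Willwacher, \emph{The Frobenius properad is Koszul}, Duke Math. J. 165 (2016); arXiv:1402.4048.

\bibitem{CFL} K. Cieliebak, K. Fukaya, J. Latschev, \emph{Homological algebra related to surfaces with boundary}, Quantum Topol. 11 (2020).

\bibitem{CL} K. Cieliebak, J. Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009.

\bibitem{DK} W. G. Dwyer, D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

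\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{GTV} I. G\'alvez-Carrillo, A. Tonks, B. Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, arXiv:0907.2246.

\bibitem{Hin1} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{Hin2} V. Hinich, \emph{Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997), 223--239.

\bibitem{Krav} O. Kravchenko, \emph{Deformations of Batalin--Vilkovisky algebras}, Banach Center Publ. 51 (2000), 131--139.

\bibitem{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{MR} M. Markl, C. L. Rogers, \emph{Which homotopy algebras come from transfer?}, Proc. Amer. Math. Soc. 150 (2022), 975--990.

\bibitem{Mel} V. Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, arXiv:1409.1863.

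\bibitem{Park} J.-S. Park, \emph{Homotopical computations in quantum fields theory}, arXiv:1810.09100.

\bibitem{Pri} J. P. Pridham, \emph{Deformation quantisation for $(-1)$-shifted symplectic structures and vanishing cycles}, arXiv:1508.07936.

\bibitem{Real} P. Real, \emph{Homological perturbation theory and associativity}, Homology Homotopy Appl. 2 (2000), 51--88.

\bibitem{WY} M. Wang, G. Yan, \emph{Homotopy transfer for QFT on non-compact manifold with boundary: a case study}, arXiv:2203.09071.

\bibitem{Wen} H. Wen, \emph{Commutative $BV_\infty$ algebras, their morphisms and $\frac\infty2$-variation of Hodge structures}, arXiv:2603.02953.

\end{thebibliography}

\end{document}
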